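\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont,etoolbox}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{step}
\newcommand{\proofstep}{\par\smallskip\refstepcounter{step}\noindent{\bf Step~\thestep.\space}\ignorespaces}
\AtBeginEnvironment{proof}{\setcounter{step}{0}}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\coul}{*|\cdot|^{-1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cTF}{c_{\rm TF}}
\newcommand{\cD}{c_{\rm D}}
\newcommand{\cW}{c_{\rm W}}

\title[Excess charge and capacity in TFDW theory]{Excess charge and capacity in Thomas-Fermi-Dirac-von Weizs\"acker theory}
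\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, how many extra electrons a molecule can bind in Thomas-Fermi-Dirac-von Weizs\"acker theory. Let $Z$ be the total nuclear charge and $S$ the union of the unit balls centered at the nuclei. There is no minimizer with more than $Z+C\capa(S)$ electrons, where $\capa$ is the Newtonian capacity and $C$ does not depend on the number, charges or positions of the nuclei. If the charges are bounded from below, minimizers exist up to $Z+c\capa(S)$ electrons. For a cubic crystal of $J$ atoms, the maximal excess charge is thus of order $J^{1/3}$ rather than $J$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Matter can hold only a small net negative charge. The \emph{ionization conjecture} expresses this by saying that $J$ nuclei of total charge $Z$ bind at most $Z+CJ$ electrons. Such a bound was proved by Benguria and Lieb in Thomas-Fermi-von Weizs\"acker theory \cite{BenLie} and by Solovej for Hartree-Fock atoms \cite{Solovej03}. In many-body Schr\"odinger theory, where Lieb had obtained $2Z+J$ \cite{Lieb84}, it is the subject of the recent preprint \cite{OpenAI}. For a macroscopic body, however, one expects much less than one extra electron per atom. A conductor loses electrons once its voltage passes a fixed threshold, so the charge it can hold is proportional to its capacitance.

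We show that in Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) theory this second picture is correct for molecules of every size and shape. For $m>0$, let
\begin{equation}\label{eq:problem}
I_V(m)=\inf\Big\{\cE_V(u)\,:\,u\in H^1(\R^3),\ \int_{\R^3}|u|^2=m\Big\},
\end{equation}
where
\[
\cE_V(u)=\int_{\R^3}\Big(\cTF|u|^{10/3}-\cD|u|^{8/3}+\cW|\nabla u|^2+V|u|^2\Big)+D(|u|^2,|u|^2)
\]
and $D(f,g)=\frac12\iint f(x)g(y)|x-y|^{-1}\dd x\dd y$. The coefficients $\cTF,\cD,\cW>0$ are fixed; see \cite{Lieb81} for their meaning. The nuclei are described by a finite measure $\mu\ge0$ of compact support, and
\begin{equation}\label{eq:V}
V=-\mu\coul,\qquad Z=\mu(\R^3).
\end{equation}
A molecule corresponds to $\mu=\sum_{j=1}^JZ_j\delta_{{\bf r}_j}$, but smeared nuclei and jellium backgrounds are also allowed.

For molecules, Lions \cite{Lions} showed that \eqref{eq:problem} has a minimizer when $m\le Z$, and Le Bris \cite{LeBris} extended this slightly beyond $Z$. Nonexistence for large $m$ is delicate, because the Dirac term lets electrons form self-bound droplets. It was proved by Lu and Otto \cite{LuOtto} for $V=0$, and by Nam and Van Den Bosch \cite{NamBos} for molecules with small $Z$. Frank, Nam and Van Den Bosch \cite{FraNamBos} then obtained $m\le Z+C$ for atoms. Recently, S.~Wu \cite{Wu} proved $m\le Z+C(J)$ for molecules, uniformly in the charges and positions. Chen and Y.~Wu \cite{ChenWu} first proved $m\le Z+o(Z)$ for two nuclei. The current title of their preprint announces a complete resolution of the molecular conjecture, which they formulate as $m\le Z+CJ$. We have not examined that version, and we claim no priority for the bound linear in $J$.

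Our results replace $J$ by a smaller quantity, which turns out to be the right one. Let $\Sigma$ be a nonempty compact set containing $\supp\mu$, for instance the set of nuclei, and put
\[
d(x)=\dist(x,\Sigma),\qquad S=\{x\in\R^3:d(x)\le1\}.
\]
We normalize the Newtonian capacity so that a ball of radius $r$ has capacity $r$.

\begin{theorem}[Nonexistence above the capacity]\label{thm:upper}
There is a constant $C$, depending only on $\cTF,\cD,\cW$, such that $I_V(m)$ has no minimizer when
\[
m>Z+C\capa(S).
\]
\end{theorem}

Since $\capa(S)\le J$ for a molecule, this contains the nonexistence results for Coulomb potentials listed above, as well as the bound $Z+CJ$. The next theorem shows that it is sharp for every configuration of nuclei whose charges are bounded from below.

\begin{theorem}[Existence up to the capacity]\label{thm:lower}
For every $z>0$ there is a constant $c_z>0$, depending only on $z,\cTF,\cD,\cW$, with the following property. If $\Sigma=\supp\mu$ and $\mu(\{y:|y-x|\le1\})\ge z$ for all $x\in\Sigma$, then $I_V(m)$ has a minimizer whenever
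\[
0<m\le Z+c_z\capa(S).
\]
\end{theorem}

Write $Q_{\rm c}=\sup\{m-Z: I_V(m)\text{ has a minimizer}\}$ for the maximal excess charge. For molecules with all $Z_j\ge1$, the two theorems give
\begin{equation}\label{eq:two-sided}
c\,\capa(S)\le Q_{\rm c}\le C\capa(S),
\end{equation}
with constants depending only on $\cTF,\cD,\cW$. We do not know whether the admissible values of $m$ form an interval.

\begin{corollary}[Dependence on the geometry]\label{cor:examples}
Consider a molecule with $J\ge2$ nuclei, and let $\Sigma=\{{\bf r}_1,\dots,{\bf r}_J\}$.

\noindent{\rm(i)} For arbitrary charges, $Q_{\rm c}\le C\min\{J,1+\diam\Sigma\}$.

\noindent{\rm(ii)} If joining all pairs of nuclei at distance at most $\ell$, with $\ell\ge1$, gives a connected graph, then $Q_{\rm c}\le C\ell J/\log J$.

\noindent{\rm(iii)} Assume that all $Z_j\ge1$. If $\Sigma$ is a segment, a square or a cube in $\mathbb Z^3$, then $Q_{\rm c}$ is of order $J/\log J$, $J^{1/2}$ or $J^{1/3}$, respectively. If all distances between nuclei exceed $J+1$, it is of order $J$.
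\end{corollary}

In contrast with \cite{FraNamBos,Wu}, we make no comparison with Thomas-Fermi theory. Let $\psi$ be the total electrostatic potential felt by an electron. For Theorem~\ref{thm:upper}, we show that $(\psi+u)_+$ is bounded, and subharmonic wherever $u$ is small. At the remaining points far from the nuclei, we control its averages by the equilibrium potential of $S$. A maximum principle then bounds the total charge. For Theorem~\ref{thm:lower}, we suppose that a droplet can escape to infinity at no cost, and use this droplet as a test charge. This forces $\psi\ge c$ on the boundary of a set containing $S$, so the molecule must already carry an excess charge of order $\capa(S)$.

Several ingredients are borrowed. Subharmonic combinations of $u$ and $\psi$, and bounds on $\psi$ from the positivity of the mean-field operator, go back to Benguria and Lieb \cite{BenLie} and Solovej \cite{Solovej90}. Lemmas~\ref{lem:subharmonic} and~\ref{lem:sommerfeld} are variants of their estimates. Summing a localization inequality over many cuts is an idea used in \cite{LuOtto,NamBos,FraKilNam,FraNamBos}. Excluding the loss of mass by bringing the escaping part back is the strategy of \cite{Lions,LeBris}.

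\subsection*{Outline of the paper}
Section~\ref{sec:general} collects estimates valid for all minimizers. In Section~\ref{sec:far} we study the potential near electrons that are far from the nuclei, and in Section~\ref{sec:upper} we prove Theorem~\ref{thm:upper}. Section~\ref{sec:droplet} analyzes an escaping droplet and leads to the proof of Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Corollary~\ref{cor:examples} is proved in Section~\ref{sec:examples}. The proof of a Harnack inequality needed for Theorem~\ref{thm:lower} is in the appendix.

\section{General estimates}\label{sec:general}

\subsection*{Notations}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\cTF,\cD,\cW$. We write $B(x,r)$ for open balls, $B_r=B(0,r)$, and $\av{f}{B}$ for the average of $f$ over $B$. For $r\ge1$ we fix smooth functions $0\le\chi_r,\eta_r\le1$ with $\chi_r^2+\eta_r^2=1$ and gradients bounded by $2$, such that $\chi_r=1$ on $B_r$ and $\chi_r=0$ outside $B_{r+1}$.

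\medskip

We use two classical facts. First, let $K$ be a compact union of closed balls of equal radius. Its equilibrium measure $\nu_K\ge0$ is supported on $\partial K$ and has mass $\capa(K)$. The potential $h_K=\nu_K\coul$ is continuous and satisfies $0<h_K\le1$, $h_K=1$ on $K$, and $\int|\nabla h_K|^2=4\pi\capa(K)$. Capacity is monotone and subadditive; see \cite{Landkof}. We write $h=h_S$. Comparison with a single unit ball gives
\begin{equation}\label{eq:h-lower}
\capa(S)\ge1,\qquad h(x)\ge 1/d(x)\quad\text{if }d(x)\ge1.
\end{equation}
Second, let $0\le U\in H^1(B_4)$ and $\|q\|_{L^2(B_4)}\le\Lambda$. The Harnack inequalities of \cite{Trudinger} state that
\begin{equation}\label{eq:harnack}
\begin{aligned}
\Delta U\le qU\text{ in }B_4\quad&\Longrightarrow\quad\|U\|_{L^{8/3}(B_1)}\le C_\Lambda\inf\nolimits_{B_1}U,\\
\Delta U=qU\text{ in }B_4\quad&\Longrightarrow\quad\sup\nolimits_{B_1}U\le C_\Lambda\inf\nolimits_{B_1}U.
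\end{aligned}
\end{equation}

The next lemma is taken from \cite[Lemmas 5, 6, 9(ii) and 16]{NamBos}, whose hypotheses are satisfied by \eqref{eq:V}. In (ii), it is the part inside the ball that is sent to infinity.

\begin{lemma}[Binding, localization and splitting]\label{lem:known}
\ \par\noindent{\rm(i)} The function $I_V$ is decreasing, and $I_V(m)\le I_V(m')+I_0(m-m')$ for $0\le m'\le m$.

\noindent{\rm(ii)} If $u$ is a minimizer and $\rho=|u|^2$, then for any choice of origin and all $r\ge1$,
\begin{equation}\label{eq:loc}
\int\chi_r^2\rho\,\Big(V+(\eta_r^2\rho)\coul\Big)\le C\int_{B_{r+1}\setminus B_r}\rho.
\end{equation}

\noindent{\rm(iii)} For every $m>0$ there is $a\in(0,m]$ such that $I_V(a)$ has a minimizer and $I_V(m)=I_V(a)+I_0(m-a)$. This includes the case $V=0$.
\end{lemma}

In the rest of this section, $u$ is a minimizer for $I_V(m)$. Replacing $u$ by $|u|$, we assume $u\ge0$. We set
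\[
\rho=u^2,\qquad\psi=V+\rho\coul,\qquad g(t)=\tfrac53\cTF t^{4/3}-\tfrac43\cD t^{2/3}.
\]
The Euler-Lagrange equation and Poisson's equation read
\begin{equation}\label{eq:EL}
\cW\Delta u=\big(g(u)+\psi+\theta\big)u,\qquad\Delta\psi=4\pi(\mu-\rho).
\end{equation}
The multiplier $\theta$ is nonnegative, because $\frac{\rm d}{{\rm d}s}\cE_V(\sqrt{1+s}\,u)|_{s=0}=-\theta m$ and $I_V$ is decreasing. By the Hardy and Sobolev inequalities, $\Delta u\in L^2$. Hence $u$ and $\rho\coul$ are continuous and vanish at infinity, and $u>0$ by \eqref{eq:harnack}. Testing \eqref{eq:EL} with $\xi^2/u$ gives
\begin{equation}\label{eq:positivity}
\int\Big(\cW|\nabla\xi|^2+\big(g(u)+\psi+\theta\big)\xi^2\Big)\ge0,\qquad\xi\in C_c^\infty(\R^3).
\end{equation}
Moreover, if $K\supset\supp\mu$ is as above, Fubini's theorem gives
\begin{equation}\label{eq:reciprocity}
\int\psi\dd\nu_K=\int h_K\rho-Z.
\end{equation}

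We now introduce
\[
p=\psi+u,\qquad k(t)=(1+4\pi\cW)t-g(t),\qquad C_0=\max_{t\ge0}k(t)\in(0,\infty).
\]
Note that $k(t)\to0$ as $t\to0$. Since $V$ is subharmonic and $p-V$ is continuous, $p(x)$ is the limit of $\av{p}{B(x,r)}$ as $r\to0$ at every $x$. Therefore upper bounds on $p$ that hold almost everywhere hold everywhere. Likewise, $p_+(x)\le\av{p_+}{B(x,r)}$ whenever $\Delta p_+\ge0$ in $B(x,r)$.

\begin{lemma}[A subharmonic function]\label{lem:subharmonic}
We have $p\le(C_0-\theta)_+$. In particular $\psi\le C_0$, and $\theta<C_0$ if $m>Z$. If $k\le\theta$ on $[0,\eps]$, then $p_+$ is subharmonic in $\{u<\eps\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, we have $\cW\Delta p\ge u\,(p+\theta-k(u))$ in the sense of distributions. Kato's inequality \cite[Lemma A.1]{Brezis} yields, for $t\ge0$,
\[
\cW\Delta(p-t)_+\ge\one_{\{p>t\}}\,u\,\big(t+\theta-k(u)\big).
\]
The choice $t=0$ gives the last claim. For $t=(C_0-\theta)_+$, the function $(p-t)_+$ is subharmonic in $\R^3$ and vanishes at infinity, so it is zero. If $m>Z$, then $\psi$ has positive average on large spheres by Newton's theorem, and hence $\theta<C_0$.
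\end{proof}

\begin{lemma}[Bounds away from the nuclei]\label{lem:sommerfeld}
If $\theta\le C_0$, then $u+|\psi|\le C$ on $\{d\ge1\}$.
\end{lemma}

\begin{proof}
Let $\Phi=C_0-\psi\ge u$ and $\delta=\min\{1,d\}$. Since $\Phi\le C_0+Z/d$, the number $N=\sup_{\{d>0\}}\delta^4\Phi$ is finite. Fix $x$ with $d(x)>0$. Take $\xi\in C_c^\infty(B(x,\delta(x)/2))$, radial about $x$, with $\int\xi^2=1$ and $\int(|\nabla\xi|^2+|\Delta(\xi^2)|)\le C\delta(x)^{-2}$. On this ball $\Delta\Phi=4\pi\rho$ and $\delta\ge\delta(x)/2$, so
\[
\int\xi^2\rho=\frac1{4\pi}\int\Phi\,\Delta(\xi^2)\le CN\delta(x)^{-6}.
\]
The subharmonicity of $\Phi$, \eqref{eq:positivity} and Jensen's inequality give
\[
\Phi(x)\le\int\xi^2\Phi\le C\delta(x)^{-2}+C\Big(\int\xi^2\rho\Big)^{2/3}\le C(1+N^{2/3})\,\delta(x)^{-4}.
\]
Thus $N\le C(1+N^{2/3})$, and so $N\le C$.
\end{proof}

Next we estimate the cost of perturbing $u$. Let $f$ be bounded with $\nabla f\in L^2$, and put $\gamma=(f^2-1)\rho$. Let $G(t)=\cTF t^{5/3}-\cD t^{4/3}$, so that $G'(\rho)=g(u)$. Testing \eqref{eq:EL} with $(f^2-1)u$, we find that $\cE_V(fu)-\cE_V(u)+\theta\int\gamma$ equals
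\[
\cW\int|\nabla f|^2\rho+D(\gamma,\gamma)+\int\big(G(\rho+\gamma)-G(\rho)-G'(\rho)\gamma\big).
\]
The Dirac term in $G$ is concave, and $(1+s)^{5/3}\le1+\frac53s+s^2$ for $s\ge-1$. Hence
\begin{equation}\label{eq:expansion}
\cE_V(fu)\le\cE_V(u)-\theta\int\gamma+\cW\int|\nabla f|^2\rho+D(\gamma,\gamma)+\cTF\int(f^2-1)^2\rho^{5/3}.
\end{equation}

\begin{lemma}[Removing a small mass]\label{lem:remove}
Let $\Lambda\ge1$, and let $\zeta:\R^3\to[0,1]$ with $\nabla\zeta\in L^2$ satisfy
\[
\rho\le\Lambda\ \text{ on }\{\zeta>0\},\qquad n:=\int\zeta\rho\ge\frac1\Lambda,\qquad\int|\nabla\zeta|^2\rho\le\Lambda n.
\]
Then for every $\beta\in[0,1/\Lambda]$ there is $t\in[0,1]$ such that $\widetilde u=(1-t\zeta)u$ has mass $m-\beta$ and
\[
\cE_V(\widetilde u)\le\cE_V(u)+\theta\beta+C_\Lambda\beta^2.
\]
Moreover, $\theta\ge c_\Lambda>0$. Here $C_\Lambda$ and $c_\Lambda$ depend only on $\Lambda,\cTF,\cD,\cW$.
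\end{lemma}

\begin{proof}
For $f=1-t\zeta$ we have $t\zeta\le1-f^2\le2t\zeta$. Thus we can choose $t$ so that $\tau=(1-f^2)\rho$ has mass $\beta$. Then $t\le\beta/n\le\Lambda\beta$, and
\[
\int|\nabla f|^2\rho\le\Lambda t^2n\le\Lambda^2\beta^2,\qquad\int(1-f^2)^2\rho^{5/3}\le2t\Lambda^{2/3}\beta\le2\Lambda^{5/3}\beta^2.
\]
Also $D(\tau,\tau)\le C\|\tau\|_1^{5/3}\|\tau\|_\infty^{1/3}\le C_\Lambda\beta^2$. The first claim now follows from \eqref{eq:expansion}.

By Lemma~\ref{lem:known}(i), $\cE_V(u)\le\cE_V(\widetilde u)+I_0(\beta)$, so $\theta\beta\ge-I_0(\beta)-C_\Lambda\beta^2$. Consider a fixed bump function, dilated to width $L\beta^{-1/3}$ and normalized to mass $\beta$. Its energy $\cE_0$ is at most $(CL^{-2}-cL^{-1})\beta^{5/3}+C\beta^{7/3}$ for $L\ge1$. Fixing $L$ large, we get $I_0(\beta)\le-c\beta^{5/3}$ for small $\beta$. Therefore $\theta\ge c\beta^{2/3}-C_\Lambda\beta$, and we choose $\beta$ small depending on $\Lambda$.
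\end{proof}

\section{Electrons far from the nuclei}\label{sec:far}

The following is the key estimate for Theorem~\ref{thm:upper}.

\begin{lemma}[Potential near a distant droplet]\label{lem:far}
Let $u$ be a minimizer with $\theta\le C_0$, and let $\eps>0$. If $u(x_0)\ge\eps$ and $d(x_0)\ge200$, then
\[
\av{p_+}{B(x_0,d(x_0)/100)}\le C_\eps\,h(x_0).
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eps$. We take $x_0=0$ and set
\[
L=d(0)/2,\qquad\ell=\lfloor L/24\rfloor\ge4,\qquad M(r)=\int_{B_r}\rho.
\]
Lemma~\ref{lem:sommerfeld} and \eqref{eq:harnack} give $M(1)\ge c$ and $M(2)\le C$. By \eqref{eq:h-lower} we have $\ell h(0)\ge c$, and $h\le Ch(0)$ on $B_\ell$ by Harnack's inequality.

\proofstep(A positive harmonic function)
By Lemma~\ref{lem:sommerfeld}, there is a constant $C_1$ such that $P=\psi+C_1h$ is nonnegative on $\{d=1\}$. In $\{d>1\}$ we have $-\Delta P=4\pi\rho$, and $P$ vanishes at infinity. Hence $P\ge0$ in $\{d>1\}$. Define
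\[
H=P-(\one_{B_\ell}\rho)\coul+\frac{2M(\ell)}L.
\]
This function is superharmonic in $B_L$ and nonnegative on $\partial B_L$, so $H\ge0$ in $B_L$. Since it is harmonic in $B_\ell$, we have $H\ge cH(0)$ on $B_{\ell/2}$.

\proofstep(A single cut)
Let $r\in\{1,\dots,\ell-1\}$. On $B_{r+1}$ we write
\begin{align*}
V+(\eta_r^2\rho)\coul&=\psi-(\chi_r^2\rho)\coul\\
&=H-C_1h-\frac{2M(\ell)}L+\big((\one_{B_\ell}-\chi_r^2)\rho\big)\coul.
\end{align*}
Since $|x-y|\le2|y|$ for $|x|\le r+1\le|y|$, this is bounded from below by the number
\[
X_r=cH(0)\one_{\{r+1\le\ell/2\}}-Ch(0)-\frac{2M(\ell)}L+\frac12\int_{r+1\le|y|\le\ell}\frac{\rho(y)}{|y|}\dd y.
\]
We have two upper bounds on $X_r$. First, $X_r\le\sup\psi\le C_0$. Second, \eqref{eq:loc} and $\int\chi_r^2\rho\ge M(r)$ give $X_r\le Ct_r$, where $t_r=M(r+1)/M(r)-1\ge0$. As $\min\{1,t\}\le2\log(1+t)$, we conclude that
\begin{equation}\label{eq:log}
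X_r\le C\log\frac{M(r+1)}{M(r)}.
\end{equation}

\proofstep(Summation)
We sum \eqref{eq:log} over $r$; the right side telescopes. At least $\ell/8$ values of $r$ satisfy $r+1\le\ell/2$. For $2\le|y|\le\ell$, at least $|y|/3$ values satisfy $r+1\le|y|$. Using $2\ell/L\le1/12$, we obtain
\[
c\ell H(0)+\frac{M(\ell)-M(2)}6-\frac{M(\ell)}{12}\le C\ell h(0)+C\log\frac{M(\ell)}{M(1)}.
\]
The last term is at most $M(\ell)/24+C$. Since $\ell h(0)\ge c$, it follows that
\[
H(0)+\frac{M(\ell)}\ell\le Ch(0).
\]

\proofstep(Conclusion)
The mean value property and Newton's theorem give
\[
\av{P}{B_\ell}\le H(0)+\frac{3M(\ell)}{2\ell}\le Ch(0).
\]
By the Cauchy-Schwarz inequality and $h\le1$, we also have
\[
\av{u}{B_\ell}\le C\big(M(\ell)/\ell^3\big)^{1/2}\le C/\ell\le Ch(0).
\]
The lemma follows, because $p_+\le P+u$ on $B_\ell$ and $d(0)/100\le\ell\le d(0)$.
\end{proof}

\section{Nonexistence: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

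\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $u$ be a minimizer for $I_V(m)$. We may assume that $m-Z\ge(C_0+1)\capa(S)$. Then $\theta<C_0$ by Lemma~\ref{lem:subharmonic}.

\proofstep(Lower bound on the multiplier)
Let $\zeta=1-h$. From \eqref{eq:reciprocity} and $\psi\le C_0$ we get
\[
n=\int\zeta\rho\ge m-Z-C_0\capa(S)\ge\capa(S)\ge1.
\]
The function $\zeta$ vanishes on $S$, and $\rho\le C$ outside $S$ by Lemma~\ref{lem:sommerfeld}. Thus $\int|\nabla\zeta|^2\rho\le C\capa(S)\le Cn$, and Lemma~\ref{lem:remove} gives $\theta\ge c$. By Lemma~\ref{lem:subharmonic}, there is $\eps>0$, depending only on $\cTF,\cD,\cW$, such that $p_+$ is subharmonic in $\{u<\eps\}$.

\proofstep(An alternative for the averaged potential)
For $d(x)\ge1$, set
\[
\kappa=10^{-3},\qquad B^x=B(x,\kappa d(x)),\qquad F(x)=\av{p_+}{B^x}.
\]
The function $F$ is continuous, bounded by $C_0$, and vanishes at infinity. We claim that there is a constant $C_2$ such that, at each such $x$,
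\begin{equation}\label{eq:alternative}
F(x)\le C_2h(x)\qquad\text{or}\qquad d(x)>250\ \text{ and }\ F(x)\le\av{F}{B^x}.
\end{equation}
If $d(x)\le250$, the first option holds by \eqref{eq:h-lower}. Now let $d(x)>250$, and suppose that $B(x,3\kappa d(x))$ contains a point $x_0$ with $u(x_0)\ge\eps$. Then $d(x_0)\ge200$, and $B^x$ lies in the ball $B(x_0,d(x_0)/100)$, which has comparable volume. Lemma~\ref{lem:far} and Harnack's inequality give $F(x)\le Ch(x_0)\le Ch(x)$.

If there is no such point, then $p_+$ is subharmonic in $B(x,3\kappa d(x))$. This ball contains $B^y$ for every $y\in B^x$. Hence $p_+\le F$ on $B^x$, and averaging gives the second option.

\proofstep(Maximum principle)
Suppose that $w=F-C_2h$ is positive somewhere in $\{d\ge1\}$. Then it attains a positive maximum on a nonempty compact set. At each point $x$ of this set, the second option in \eqref{eq:alternative} holds. Since $h$ is harmonic in $B^x$, we get $w(x)\le\av{w}{B^x}$, so $w$ is constant on $B^x$. The set of maximum points is therefore open in $\R^3$, which is impossible. Thus
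\[
\av{\psi}{B^x}\le F(x)\le C_2h(x)\qquad\text{whenever }d(x)\ge1.
\]
We multiply by $|x|$ and let $|x|\to\infty$. We have $|x|h(x)\to\capa(S)$ and $|x|\av{V}{B^x}=|x|V(x)\to-Z$. By Fatou's lemma, $\liminf|x|\av{\rho\coul}{B^x}\ge m$. Therefore $m-Z\le C_2\capa(S)$.
\end{proof}

\section{An escaping droplet}\label{sec:droplet}

In this section and the next, $\mu$ satisfies the hypothesis of Theorem~\ref{thm:lower}, and all constants may depend on $z$. We assume that
\begin{equation}\label{eq:split}
I_V(a+b)=I_V(a)+I_0(b),\qquad a,b>0,
\end{equation}
and that $I_V(a)$ and $I_0(b)$ have nonnegative minimizers $u$ and $v$. The symbols $\rho,\psi,p$ refer to $u$. Our goal is a lower bound on $a-Z$.

By Lemma~\ref{lem:known}(i) and \eqref{eq:split}, the function
\[
s\mapsto\cE_V\big(\sqrt{1+s/a}\,u\big)+\cE_0\big(\sqrt{1-s/b}\,v\big)
\]
is minimal at $s=0$. Hence $u$ and $v$ have the same multiplier $\theta$. Applying Lemma~\ref{lem:subharmonic} and Theorem~\ref{thm:upper} to $v$, with $\mu=0$ and $\Sigma$ a point, we find
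\begin{equation}\label{eq:v-basic}
\theta<C_0,\qquad v+v^2\coul\le C_0,\qquad b\le C.
\end{equation}

We need a Harnack inequality for $u$ that holds even close to the nuclei. It is proved in the appendix.

\begin{lemma}[Harnack inequality at low density]\label{lem:harnack}
There is a constant $\eps_0\in(0,1]$ such that, if $u(x_0)\le\eps_0$, then $c\,u(x_0)\le u\le Cu(x_0)$ on $B(x_0,1)$.
\end{lemma}

In particular, if $u(x_0)=\eps\le\eps_0$, then Lemma~\ref{lem:remove} applies to a fixed bump function $\zeta$ supported in $B(x_0,1)$, with $\Lambda=C\eps^{-2}$.

\begin{lemma}[Lower bound on the multiplier]\label{lem:theta}
We have $\theta\ge\theta_0$ for a constant $\theta_0>0$.
\end{lemma}

\begin{proof}
We use \eqref{eq:positivity} with an $L^2$-normalized bump function of radius $r\ge1$, centered at a point of $\Sigma$. This gives
\[
\theta\ge\frac z{2r}-\frac{Ca}r-\frac{C(1+a^{2/3})}{r^2}.
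\]
If $a\le a_0:=\min\{1,z/(4C)\}$, we conclude by taking $r$ large. If $a>a_0$ and $u\le\eps_0$ everywhere, we apply Lemma~\ref{lem:remove} with $\zeta\equiv1$. Otherwise $u$ takes the value $\eps_0$ at some point, and we apply Lemma~\ref{lem:remove} with a bump function centered there.
\end{proof}

Fix $\eps_1\in(0,\eps_0]$ such that $k\le\theta_0/4$ on $[0,\eps_1]$. Then also $g\ge-\theta_0/4$ on this interval. To obtain exponential decay, we use the following consequence of the maximum principle, valid for $\lambda>0$ and continuous $w\ge0$:
\begin{equation}\label{eq:decay}
\Delta w\ge\lambda^2w\ \text{ in }B(x,r)\quad\Longrightarrow\quad w(x)\le\frac{\lambda r}{\sinh(\lambda r)}\sup_{B(x,r)}w.
\end{equation}

\begin{lemma}[Shape of the droplet]\label{lem:shape}
After a translation, $v\ge c$ on $B_2$ and $v(x)\le Ce^{-c|x|}$ for all $x$. In particular, $b\ge c$.
\end{lemma}

\begin{proof}
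Let $E=\{v\ge\eps_1\}$. Outside $E$ we have $\cW\Delta v\ge\theta_0v/2$. By \eqref{eq:decay} and \eqref{eq:v-basic}, the set $E$ is nonempty and $v(x)\le Ce^{-c\dist(x,E)}$. We translate so that $0\in E$. The equation for $v$ has bounded coefficients by \eqref{eq:v-basic}, so Harnack's inequality gives $v\ge c$ on $B(x,2)$ for every $x\in E$. Since $b\le C$, at most $C$ balls of radius $2$ are needed to cover $E$.

It remains to show that $E\subset B_C$. Suppose that $x\in E$ and that $L=|x|$ is large. By the covering property, $(0,L)$ contains an interval of length $cL$ that is disjoint from $\{|y|:y\in E\}$. We apply \eqref{eq:loc} to $v$, with $V=0$ and $r$ the midpoint of this interval. The interaction between $B_1$ and $B(x,1)$ shows that the left side is at least $c/L$. The right side is at most $CL^2e^{-cL}$. Hence $L\le C$.
\end{proof}

We now bring the droplet back from infinity, and allow it to take a mass $\beta$ from $u$.

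\begin{lemma}[The droplet as a test charge]\label{lem:test}
Let $\beta\in[0,1]$ and $\Gamma\ge0$. Assume that $0\le\widetilde u\le u$, that $\tau=u^2-\widetilde u^2$ has mass $\beta$, and that $\cE_V(\widetilde u)\le\cE_V(u)+\theta\beta+\Gamma\beta^2$. Then for all $y\in\R^3$ and $s\ge4$ there is a density $\sigma\ge0$ of mass $b+\beta$, radial about $y$ and vanishing outside $B(y,s)$, such that $\sigma\ge c$ on $B(y,2)$ and
\begin{equation}\label{eq:test}
\int\sigma\big(\psi-\tau\coul\big)\ge-(\Gamma+C)\beta^2-Ce^{-cs}-C\sup_{B(y,s)}u^{4/3}.
\end{equation}
If $d(y)>s$, then $\int\sigma\psi\le(b+\beta)\psi(y)$.
\end{lemma}

\begin{proof}
Choose $\lambda\ge1$ such that $\widetilde v=\lambda\chi_{s-1}v$ has mass $b+\beta$. By Lemma~\ref{lem:shape}, $\lambda^2-1\le C(\beta+e^{-cs})$. We apply \eqref{eq:expansion} to $v$ with $f=\lambda\chi_{s-1}$. Using Lemma~\ref{lem:shape} again and $D(\gamma,\gamma)\le C\|\gamma\|_{6/5}^2$, we get
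\[
\cE_0(\widetilde v)\le\cE_0(v)-\theta\beta+C(\beta^2+e^{-cs}).
\]
Let $\sigma$ be any rotation of $\widetilde v^2$, translated by $y$. The function $w=(\widetilde u^2+\sigma)^{1/2}$ has mass $a+b$. The gradient and Dirac terms are subadditive in the density, and $(t+t')^{5/3}\le t^{5/3}+t'^{5/3}+\frac53t^{2/3}t'$ for $t,t'\ge0$. Hence
\[
\cE_V(w)\le\cE_V(\widetilde u)+\cE_0(\widetilde v)+\int\sigma\Big(\psi-\tau\coul+\tfrac53\cTF u^{4/3}\Big).
\]
By \eqref{eq:split}, the left side is at least $\cE_V(u)+\cE_0(v)$. This proves \eqref{eq:test}. The left side of \eqref{eq:test} is linear in $\sigma$, so we may average over rotations and make $\sigma$ radial. The last claim holds because $\psi$ is superharmonic in $\{d>0\}$.
\end{proof}

For $0<\eps\le\eps_1$, define the compact set $T$ and its distance function by
\[
T=\Sigma\cup\{u\ge\eps\},\qquad d_T(x)=\dist(x,T).
\]

\begin{lemma}[Exterior decay]\label{lem:exterior}
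There is a constant $\eps_2\in(0,\eps_1]$ such that, for $\eps\le\eps_2$ and $d_T(y)\ge8$,
\[
u(y)\le Ce^{-cd_T(y)},\qquad\psi(y)\ge-Ce^{-cd_T(y)}.
\]
The constants do not depend on $\eps$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:test} with $\widetilde u=u$, $\beta=0$ and $s=d_T(y)/2$ gives
\begin{equation}\label{eq:psi-lower}
\psi(y)\ge-Ce^{-cd_T(y)}-C\sup_{B(y,d_T(y)/2)}u^{4/3}.
\end{equation}
Since $u<\eps$ outside $T$, there are constants $\eps_2$ and $s_0$ such that $\psi\ge-\theta_0/4$ on $\{d_T>s_0\}$. On this set $\cW\Delta u\ge\theta_0u/2$, and \eqref{eq:decay} gives the bound on $u$. Inserting it into \eqref{eq:psi-lower} gives the bound on $\psi$.
\end{proof}

\section{Existence: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We keep the assumptions of Section~\ref{sec:droplet}. Since the droplet gains nothing by coming back, it must face a potential barrier all around the molecule.

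\begin{lemma}[Potential barrier]\label{lem:barrier}
There are constants $\eps\in(0,\eps_2]$ and $R\ge1$ such that $\psi(y)\ge R^{-4}$ whenever $d_T(y)=R$.
\end{lemma}

\begin{proof}
We will first choose $\eps$ small and then $R$ large. The constants $C,c$ depend on neither. Let $d_T(y)=R$. We distinguish two cases.

\medskip
\noindent{\bf Case 1:} There is a point with $u\ge\eps$ within distance $2R$ of $y$. Here we transfer charge from the molecule to the droplet.

Since $u(y)<\eps$, there is $x_1$ with $u(x_1)=\eps$ and $|x_1-y|\le2R$. Let $\beta=R^{-2}$. For $R$ large depending on $\eps$, Lemmas~\ref{lem:harnack} and~\ref{lem:remove} provide a function $\widetilde u$ as in Lemma~\ref{lem:test}. The constant $\Gamma$ depends only on $\eps$, and $\tau$ is supported in $B(x_1,1)$. We take $s=R/2$. On $B(y,s)$ we have $\tau\coul\ge\beta/(3R)$, and $u\le Ce^{-cR}$ by Lemma~\ref{lem:exterior}. As $b\ge c$, Lemma~\ref{lem:test} gives
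\[
\psi(y)\ge\frac1{3R^3}-\frac{C(\Gamma+1)}{R^4}-Ce^{-cR}.
\]
The right side is at least $R^{-4}$ when $R$ is large depending on $\eps$.

\medskip
\noindent{\bf Case 2:} We have $u<\eps$ at all points within distance $2R$ of $y$. Here we place the droplet on an unscreened nucleus.

Let $x_0\in T$ satisfy $|x_0-y|=R$. Then $x_0\in\Sigma$ and $u<\eps$ in $B(x_0,R)$. By Lemma~\ref{lem:subharmonic}, $p_+$ is subharmonic in this ball. Suppose that $\psi(y)<R^{-4}$.

In the ball $B'=B(y,R-\sqrt R)$ the function $\psi$ is superharmonic, and Lemma~\ref{lem:exterior} gives $p_+\le\psi+Ce^{-c\sqrt R}$. Hence
\begin{equation}\label{eq:L1}
\int_{B'}p_+\le|B'|\big(\psi(y)+Ce^{-c\sqrt R}\big)\le C/R.
\end{equation}
We propagate this smallness to $x_0$ by the classical growth argument for subharmonic functions. Let $\omega(r)=\sup_{B(x_0,r)}p_+\le C_0$, and let $4\sqrt R\le r\le R/3$. Consider the ball $B''$ of radius $r/4$ whose center lies on the segment from $x_0$ to $y$, at distance $r/2$ from $x_0$. Then $B''\subset B'$, and for every $x\in B(x_0,r)$ we have
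\[
B''\subset B(x,2r)\subset B(x_0,3r).
\]
The mean value inequality on $B(x,2r)$ and \eqref{eq:L1} give
\[
\omega(r)\le(1-8^{-3})\,\omega(3r)+\frac C{Rr^3}.
\]
Iterating $\lfloor\log_3(\sqrt R/4)\rfloor$ times, we obtain $\omega(4\sqrt R)\le CR^{-\alpha}$ for an absolute constant $\alpha>0$. In particular, $\psi_+\le CR^{-\alpha}$ on $B(x_0,\sqrt R)$.

Next we apply Lemma~\ref{lem:test} at the point $x_0$, with $\beta=0$ and $s=\sqrt R$. This yields
\[
c\int_{B(x_0,2)}|\psi|\le\int\sigma|\psi|=2\int\sigma\psi_+-\int\sigma\psi\le C\big(R^{-\alpha}+\eps^{4/3}\big).
\]
Let $0\le\zeta\in C_c^\infty(B(x_0,2))$ be a fixed cutoff function equal to $1$ on $B(x_0,1)$. By the hypothesis on $\mu$ and Poisson's equation,
\[
z\le\int\zeta\dd\mu=\int\zeta\rho+\frac1{4\pi}\int\psi\,\Delta\zeta\le C\big(R^{-\alpha}+\eps^{4/3}\big).
\]
We fix $\eps$ so that $C\eps^{4/3}<z/2$. For large $R$ we then have a contradiction. It remains to fix $R$ large enough for both cases.
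\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Assume that $I_V(m)$ has no minimizer. We apply Lemma~\ref{lem:known}(iii) first to $I_V(m)$ and then to $I_0(m-a)$. This gives $a,b>0$ with $a+b\le m$ such that $I_V(a)$ and $I_0(b)$ have minimizers and
\[
I_V(m)=I_V(a)+I_0(b)+I_0(m-a-b).
\]
By Lemma~\ref{lem:known}(i), the right side is at least $I_V(a+b)+I_0(m-a-b)\ge I_V(m)$. Hence \eqref{eq:split} holds.

Take $\eps$ and $R$ from Lemma~\ref{lem:barrier}, and let $K=\{d_T\le R\}\supset S$. The measure $\nu_K$ is supported in $\{d_T=R\}$, so \eqref{eq:reciprocity} gives
\[
m-Z>a-Z\ge\int h_K\rho-Z=\int\psi\dd\nu_K\ge R^{-4}\capa(K)\ge R^{-4}\capa(S).
\]
The theorem follows with $c_z=R^{-4}$.
\end{proof}

\section{Examples: Proof of Corollary \ref{cor:examples}}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The set $S$ is a union of $J$ unit balls and lies in a ball of radius $1+\diam\Sigma$. So (i) follows from Theorem~\ref{thm:upper}.

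The function $U(x)=\sum_j\min\{1,|x-{\bf r}_j|^{-1}\}$ is the potential of $J$ unit charges spread over the spheres $\partial B({\bf r}_j,1)\subset S$. Thus $\int U\dd\nu_S=J$, and
\[
\frac J{\max_SU}\le\capa(S)\le\frac J{\min_SU}.
\]
In case (ii), every $x\in S$ has at least $i$ nuclei within distance $i\ell$, for each $i\le J$. Hence $U\ge\ell^{-1}\log J$ on $S$. In the four cases of (iii), $U$ is of order $\log J$, $J^{1/2}$, $J^{2/3}$ and $1$, respectively, uniformly on $S$. We conclude by Theorem~\ref{thm:upper} and \eqref{eq:two-sided}.
\end{proof}

\section*{Appendix. Harnack inequality at low density}

\begin{proof}[Proof of Lemma \ref{lem:harnack}]
We take $x_0=0$. Since $\psi+\theta\le2C_0$, equation \eqref{eq:EL} gives a constant $A>0$ such that
\begin{equation}\label{eq:super}
\Delta u\le A(u+u^{7/3})\quad\text{in }\R^3.
\end{equation}

\proofstep(No thin spikes)
We show that $\int_{B_8}u^{8/3}\ge1$ implies $u(0)\ge c$.

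Let $N$ be an integer such that every ball of radius $4r$ can be covered by $N$ balls of radius $r/2$ centered in it. Call a pair $(x,r)$ \emph{heavy} if $r\int_{B(x,r)}u^{8/3}\ge1$. The pair $(0,8)$ is heavy. If $(x,r)$ is heavy and $r\int_{B(x,4r)}u^{8/3}>2N$, then some pair $(x',r/2)$ with $|x'-x|\le4r$ is heavy, and we pass to it. Since $u$ is bounded, this process stops. We arrive at a heavy pair $(x,r)$ with $r\le8$, $|x|\le64$ and $r\int_{B(x,4r)}u^{8/3}\le2N$.

The function $U(y)=r^{3/2}u(x+ry)$ satisfies
\[
\Delta U\le A(64+U^{4/3})U,\qquad\int_{B_1}U^{8/3}\ge1,\qquad\int_{B_4}U^{8/3}\le2N.
\]
By the first inequality in \eqref{eq:harnack}, $u\ge cr^{-3/2}$ on $B(x,r)$.

Now let $w=\alpha s^{-5/4}e^{-\sqrt As}$, where $s=|\cdot-\,x|$. For a sufficiently small constant $\alpha>0$, we have $w\le u$ on $\{s=r\}$ and
\[
\Delta w=\Big(\frac5{16s^2}+\frac{\sqrt A}{2s}+A\Big)w\ge A(w+w^{7/3})\qquad\text{for }s>0.
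\]
By \eqref{eq:super}, $w-u$ is subharmonic on $\{s>r,\ w>u\}$. It vanishes at infinity and on the boundary of this set, so the set is empty. Thus $u\ge w$ for $s\ge r$. As $|x|\le64$, we get $u(0)\ge c$, whether or not $0\in B(x,r)$.

\proofstep(Local bound on the potential)
By Step 1, we can choose $\eps_0$ so that $u(0)\le\eps_0$ implies $\int_{B_8}u^{8/3}<1$. We use \eqref{eq:positivity} with $\xi\in C_c^\infty(B_8)$ equal to $1$ on $B_7$. Together with $\psi\le C_0$, this gives $\|\psi\|_{L^1(B_7)}\le C$. Testing Poisson's equation with a cutoff function then gives $\mu(B_6)\le C$.

The function $\psi-(\one_{B_6}(\rho-\mu))\coul$ is harmonic in $B_6$ and bounded in $L^1(B_6)$, hence bounded on $B_4$. Since $|x|^{-1}\in L^2_{\rm loc}$, it follows that
\[
\|g(u)+\psi+\theta\|_{L^2(B_4)}\le C.
\]
The second inequality in \eqref{eq:harnack} completes the proof.
\end{proof}

\end{document}
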